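\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\hat{E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\m}{{\sf m}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip{\bf Proof.} }

\begin{document}

\title{$G$-martingales under a single model\\ and the failure of Doob's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what a $G$-martingale can look like under one of the probabilities that represent the $G$-expectation. For every nonlinear $G$ and every complete model $P$, the processes that agree $P$-a.s.\ with a $G$-martingale are exactly the continuous $P$-supermartingales of class (D). The infimum of the $L^p_G$ norms of the extensions of $Y$ is $\sup_\tau\|Y_\tau\|_p$. The proof rests on quasi-continuous hitting times. As applications, we show that Doob's $L^p$ inequality is false under every nonlinear $G$-expectation, even for terminal values $\varphi(B_T)$, and we give an exact integral test for the $G$-martingale representation theorem to hold without loss of integrability.
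\end{abstract}

\section{Introduction}

The $G$-expectation $\E$ of [P07], [P08] is the supremum of the expectations under a family $\cP$ of probabilities, or models, which describe an uncertain volatility. Its martingales are the processes $M_t=\E_t(\xi)$. The basic fact about their structure was proved in [STZ11] and [Song11a]: if $\xi\in L^p_G$ with $p>1$, then
\begin{equation}\label{dec}
M_t=M_0+\int_0^tZ_sdB_s-K_t,
\end{equation}
where $K$ is increasing and $-K$ is itself a $G$-martingale.

This theorem leaves two questions. The first concerns integrability. It gives moments of $Z$ and $K$ only of order $q<p$, because the available maximal inequality is
\begin{equation}\label{doob}
\Big\|\sup_{t\le T}|M_t|\Big\|_{q,G}\le C\|\xi\|_{p,G},\qquad q<p.
\end{equation}
The theories of $G$-BSDEs [HJPS14] and second order BSDEs [STZ12] either inherit this loss or use a stronger norm. In [Song11b], Song removed the loss by a stopping argument in two cases: when $M$ is symmetric, and when $p=2$ and $\xi$ is bounded above. Whether it can always be removed, that is, whether Doob's inequality (\ref{doob}) holds with $q=p$, has to our knowledge remained open.

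The second question is which increasing processes $K$ can occur. Peng conjectured that $K$ is given by a second order integrand, as in (\ref{peng}) below. A representation of this kind was obtained for a subclass of terminal values in [PSZ14]. It was shown in [Song19] that a nonzero $K$ cannot equal $\int\eta_sds$ quasi-surely with $\eta\in M^1_G$.

We approach both questions through one extension theorem. Call $P\in\cP$ complete if every $P$-local martingale is a constant plus an integral against $B$. All the models of the usual strong formulation are complete. For nonlinear $G$ and complete $P$, we prove that {\em every continuous $P$-supermartingale $Y$ of class (D) agrees $P$-a.s.\ with a $G$-martingale}. If the variables $|Y_\tau|^p$ are uniformly integrable, then
\begin{equation}\label{iso}
\inf\big\{\|\xi\|_{p,G}:\ \xi\in L^p_G,\ \E_\cdot(\xi)=Y\ P\mbox{-a.s.}\big\}=\sup_\tau\|Y_\tau\|_{L^p(P)},
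\end{equation}
where $\tau$ runs over stopping times (Theorem 4.5 and Corollary 4.6). So under a complete model, $K$ is an arbitrary continuous integrable increasing process. The supremum in (\ref{iso}) appears because leaving the model $P$ can act as a decision to stop.

The theorem has the following consequences.
\begin{itemize}
\item Inequalities for $G$-martingales are equivalent, with the same constants, to inequalities for classical supermartingales in the norm $\sup_\tau\|Y_\tau\|_p$ (Theorem 5.3).
\item The best constant in (\ref{doob}) is $(p/(p-q))^{1/q}$, for every nonlinear $G$. Doob's inequality is therefore false (Corollary 5.4).
\item For increasing $h$, the condition $\E[(\xi^+)^ph(\xi^+)]<\infty$ removes the loss in (\ref{dec}) if and only if $\int^\infty d\lambda/(\lambda h(\lambda))<\infty$. This is the optimal form of Theorem 5.3 in [Song11b]. Doob's $L\log L$ inequality fails as well (Theorem 5.5).
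\end{itemize}
By separate arguments, we show that (\ref{dec}) holds for every $\xi\in L^1_G$ with $K_T\in L^1_G$ (Theorem 5.1), and that Doob's inequality already fails for $\xi=\varphi(B_T)$ (Theorem 5.6).

Several ideas come from earlier work. Stopping $G$-martingales at quasi-continuous hitting times is the method of [Song11b], and our Lemmas 3.2 and 3.3 are variants of Theorem 4.1 and Lemma 3.3 there. Covering a small event by a nonnegative martingale is Ville's device, used in continuous time in [V12]. An $L^1$ theory of second order BSDEs was developed in [RTY22]. Theorem 5.6 uses the separation of frequencies from [B83] and the long-time limit of $G$-Brownian motion on a circle, studied in [FZ21]. It is related to the singular parabolic measures of [FK81].

Section 2 fixes the notation and states the results that we quote. Section 3 contains lemmas on quasi-continuous processes. The extension theorem is proved in Section 4, and its applications are given in Section 5.

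\section{Preliminary}

\subsection{$G$-expectation}

Let $\Omega_t=C_0([0,t];\mathbb R^d)$ and $\Omega=\Omega_T$, and let $B$ be the canonical process. For a path $x$ we write $x^*=\sup_{t\le T}|x_t|$, and $x^\tau$ is the path stopped at $\tau$. Let $\Gamma$ be a compact convex set of positive definite symmetric matrices and $G(A)=\frac12\max_{\gamma\in\Gamma}{\rm tr}(\gamma A)$. {\em Throughout, $G$ is nonlinear, that is, $\Gamma$ has more than one element.}

Let $W$ be a $d$-dimensional Brownian motion. Let $\cP_S$ be the set of laws of $\int_0^\cdot\gamma_s^{1/2}dW_s$, where $\gamma$ is $\Gamma$-valued and progressive for the filtration of $W$. Let $\cP$ be its weak closure. Put
$$\E(X)=\sup_{P\in\cP}E_P(X),\qquad c(A)=\sup_{P\in\cP}P(A),\qquad \|X\|_{p,G}=\E(|X|^p)^{1/p}.$$
A property holds quasi-surely (q.s.) if it holds a.s.\ under every $P\in\cP$. Under a given $P$, martingales and stopping times refer to the usual augmentation $(\cF^P_t)$ of the filtration of $B$. Under every $P\in\cP$, the process $B$ is a martingale and $d\langle B\rangle_t/dt\in\Gamma$.

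A cylinder variable is a bounded Lipschitz function of finitely many values of $B$. The space $L^p_G(\Omega_t)$ is the closure under $\|\cdot\|_{p,G}$ of $C_b(\Omega_t)$, or equivalently of the cylinder variables on $\Omega_t$. We write $L^p_G=L^p_G(\Omega)$. The conditional expectation $\E_t:L^1_G\to L^1_G(\Omega_t)$ has the usual properties, for which see [P19].

A step process is a finite sum $\sum\xi_i1_{[t_i,t_{i+1})}$, where $\xi_i$ is a cylinder variable on $\Omega_{t_i}$. The spaces $H^p_G$ and $M^1_G$ are the completions of the step processes under $\|(\int_0^T|Z_s|^2ds)^{1/2}\|_{p,G}$ and $\E\int_0^T|\eta_s|ds$ respectively.

\st{Definition 2.1} A $G$-martingale is a process $M_t=\E_t(\xi)$ with $\xi\in L^1_G$. It is symmetric if $-M$ is also a $G$-martingale.

\medskip
The sum of a $G$-martingale and a symmetric one is a $G$-martingale. We say that $X$ is $\E$-uniformly integrable if $\E(|X|-k)^+\to0$ as $k\to\infty$. This holds for $|X|^p$ whenever $X\in L^p_G$.

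\st{Theorem 2.2} ([DHP11]) The set $\cP$ is weakly compact, and $\E(X)=\sup_{P\in\cP_S}E_P(X)$ for $X\in L^1_G$. If $X_n\in L^1_G$ and $X_n\downarrow0$ q.s., then $\E(X_n)\downarrow0$.

\st{Theorem 2.3} ([Song11a]; see also [STZ11]) Let $\xi\in L^p_G$ and $1\le q<p$. Then (\ref{dec}) holds with $Z\in H^q_G$ and a continuous increasing $K$ such that $K_0=0$, $K_T\in L^q_G$ and $-K$ is a $G$-martingale.

\st{Theorem 2.4} ([P19]) For symmetric matrix-valued $\eta\in M^1_G$, the process
\begin{equation}\label{peng}
C_t=\int_0^t2G(\eta_s)ds-\int_0^t{\rm tr}(\eta_s\,d\langle B\rangle_s)
\end{equation}
is increasing and $-C$ is a $G$-martingale.

\subsection{Quasi-continuous processes and complete models}

A map from paths to paths is non-anticipative if its value at time $t$ depends only on the input up to time $t$. Let $\cC$ be the set of continuous non-anticipative maps $\Omega\to C[0,T]$. For processes, $X^n\to X$ in capacity means that $c((X^n-X)^*>\varepsilon)\to0$ for all $\varepsilon>0$.

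\st{Definition 2.5} A process with continuous paths is quasi-continuous (q.c.) if it is a limit in capacity of elements of $\cC$. We denote by $\cN$ the linear space of q.c.\ processes that are local martingales under every $P\in\cP$.

\medskip
A q.c.\ process is adapted under every $P$, and its initial value is a constant. If $Z$ is a step process, then $\int Z\,dB\in\cC\cap\cN$. The maximal inequality for nonnegative supermartingales gives
\begin{equation}\label{ville}
c(L^*\ge\lambda)\le L_0/\lambda\qquad\mbox{for }L\in\cN,\ L\ge0.
\end{equation}

\st{Definition 2.6} A model $P\in\cP$ is complete if every $P$-local martingale has the form $x+\int Z\,dB$ with $x\in\mathbb R$.

\st{Remark 2.7} Every $P\in\cP_S$ is complete. Indeed, $\gamma=d\langle B\rangle/dt$ and $W=\int\gamma^{-1/2}dB$ are adapted to $B$. Hence $(\cF^P_t)$ is the filtration of the Brownian motion $W$.

\section{Some lemmas}

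\st{Lemma 3.1} i) A sequence of q.c.\ processes that is Cauchy in capacity has a q.c.\ limit. If its terms are in $\cN$, so is the limit.

ii) If $X=(X^1,\dots,X^k)$ is q.c.\ and $\Psi:C[0,T]^k\to C[0,T]$ is continuous and non-anticipative, then $\Psi(X)$ is q.c.

iii) If $X$ is q.c.\ and $|X_t|^p$ is $\E$-uniformly integrable, then $X_t\in L^p_G(\Omega_t)$.

\pf i) Since $c$ is countably subadditive, a sufficiently fast subsequence converges uniformly q.s.\ and in capacity. Under each $P$, continuous local martingales are closed under uniform convergence in probability.

ii) Let $X^{(n)}\in\cC^k$ converge to $X$ and let $\varepsilon>0$. Since $\cP$ is tight, for each $j$ there is a compact subset of $C[0,T]^k$ whose closed $1/j$-neighbourhood contains $X$ outside a set of capacity $\varepsilon2^{-j}$. The intersection $\cal K$ of these neighbourhoods is compact, and $c(X\notin{\cal K})\le\varepsilon$. By continuity, $(\Psi(x')-\Psi(x))^*\to0$ as $(x'-x)^*\to0$, uniformly in $x\in\cal K$. Hence $\Psi(X^{(n)})\in\cC$ converges to $\Psi(X)$ in capacity.

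iii) The truncation of $X_t$ at $\pm k$ is a bounded limit in capacity of elements of $C_b(\Omega_t)$, so it lies in $L^p_G(\Omega_t)$. Let $k\to\infty$. $\Box$

\medskip
The hitting time of a level may be discontinuous, because a path can touch the level without crossing it. We remove this difficulty by tilting the level. For $x\in C[0,T]$ put
$$\rho(x)=\inf\Big\{t\ge0:\ \sup_{s\le t}x_s^++\frac tT\ge2\Big\}\wedge T.$$
If $V$ is q.c.\ and $V_0\le2$, we call $\rho(V)$ a {\em tilted hitting time}. It is a stopping time under every $P$.

\st{Lemma 3.2} Let $\rho=\rho(V)$ be a tilted hitting time.

i) $V\le2$ on $[0,\rho]$, and $\rho=T$ on $\{\sup_tV_t\le1\}$.

ii) If $X$ is q.c., so is $X^\rho$. If $X\in\cN$, then $X^\rho\in\cN$.

iii) $\eta1_{[0,\rho]}\in M^1_G$ for every step process $\eta$.

\pf Part i) is immediate. The function $t\mapsto\sup_{s\le t}x_s^++t/T$ increases at rate at least $1/T$, so
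$$|\rho(x)-\rho(x')|\le T(x-x')^*.$$
Thus $(y,x)\mapsto y^{\rho(x)}$ is continuous and non-anticipative, and ii) follows from Lemma 3.1.

For iii), take a uniform partition $(t_i)$ of mesh $\delta$. Consider the process equal to $(t_i\wedge\rho-t_{i-1}\wedge\rho)/\delta$ on $[t_i,t_{i+1})$ for $i\ge1$, and to $0$ on $[0,t_1)$. By ii), its coefficients lie in $L^1_G(\Omega_{t_i})$. It takes values in $[0,1]$ and agrees with $1_{[0,\rho]}$ outside three intervals of the partition. Multiply by $\eta$ and let $\delta\to0$. $\Box$

\st{Lemma 3.3} Every $G$-martingale $M=\E_\cdot(\xi)$ has a q.c.\ version, which is a supermartingale under every $P\in\cP$. For two $G$-martingales,
\begin{equation}\label{weak}
\lambda\,c((M-M')^*\ge\lambda)\le\E|\xi-\xi'|.
\end{equation}
If $\Phi:[0,\infty)\to[0,\infty)$ is convex and increasing, then for all $P\in\cP$ and all stopping times $\tau$,
\begin{equation}\label{jensen}
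E_P\Phi(|M_\tau|)\le\E\Phi(|\xi|).
\end{equation}

\pf For cylinder $\xi$, the process $M$ is obtained by evaluating solutions of the $G$-heat equation at finitely many values of the path, so $M\in\cC$. It is a $P$-supermartingale by Theorem 2.3. For two cylinder variables, $|M-M'|$ is dominated by the nonnegative supermartingale $\E_\cdot|\xi-\xi'|$, which gives (\ref{weak}). By density and Lemma 3.1, the first assertion holds for all $\xi\in L^1_G$. Then (\ref{weak}) follows in general by the same domination.

Suppose first that $\Phi$ is Lipschitz. It is a countable supremum of affine functions with nonnegative slopes, so $\Phi(|M_t|)\le\E_t\Phi(|\xi|)$. The right side is a nonnegative $P$-supermartingale, and (\ref{jensen}) follows by optional stopping. For general $\Phi$ use monotone approximation. $\Box$

\medskip
We always use this version. Taking $\Phi(x)=(x^p-k)^+$ in (\ref{jensen}), we see that for $\xi\in L^p_G$ the variables $|M_\tau|^p$ are uniformly integrable, uniformly in $\tau$ and $P$.

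\st{Lemma 3.4} i) Let $N\in\cN$ satisfy $\sup_{P,\tau}E_P(|N_\tau|-k)^+\to0$ as $k\to\infty$. Then $N$ is a symmetric $G$-martingale.

ii) Let $C$ and $K$ be q.c.\ increasing processes starting at $0$, with $K_T\in L^1_G$. Suppose that $-C$ is a $G$-martingale and that, for each $t$, we have $K_T=K_t$ q.s.\ on $\{C_T=C_t\}$. Then $-K$ is a $G$-martingale.

\pf i) We have $N_t\in L^1_G(\Omega_t)$ by Lemma 3.1, and $N$ is a true martingale under each $P$. Put $\zeta_\pm=\E_t[\pm(N_T-N_t)]$. By the supermartingale property in Lemma 3.3,
$$\zeta_\pm\ge E_P[\pm(N_T-N_t)\,|\,\cF^P_t]=0\qquad P\mbox{-a.s.}$$
for every $P$. Also $\E(\zeta_\pm)=\E[\pm(N_T-N_t)]=0$. Hence $\zeta_\pm=0$.

ii) By Lemma 3.1, $K_t\in L^1_G(\Omega_t)$. The variables
$$R_n=\big(K_T-K_t-n(C_T-C_t)\big)^+$$
lie in $L^1_G$ and decrease to $0$ q.s. So $\E(R_n)\to0$ by Theorem 2.2. Finally,
$$0\ge\E_t(K_t-K_T)\ge n\E_t(C_t-C_T)-\E_t(R_n)=-\E_t(R_n),$$
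and the right side tends to $0$ in $L^1_G$. $\Box$

\section{Extension from a complete model}

In this section a complete model $P$ is fixed, and $Q$ denotes an arbitrary element of $\cP$.

\subsection{Extension of local martingales}

A set of small $P$-probability may have capacity one. The next two lemmas show that a process which is small under $P$ can nevertheless be made small in capacity, by stopping it at a time that is invisible under $P$.

\st{Lemma 4.1} Let $\delta>0$, and let $\sigma$ be an $(\cF^P_t)$-stopping time with values in $[0,T]\cup\{\infty\}$ such that $P(\sigma\le T)\le\delta$. There is $L\in\cN$ with $L\ge0$ q.s., $L_0\le6\delta$, and $L_\sigma\ge1$ $P$-a.s.\ on $\{\sigma\le T\}$.

\pf Let $u_t=P(\sigma\le T\,|\,\cF^P_t)$, so that $u_\sigma=1$ on $\{\sigma\le T\}$. By completeness, $u=u_0+\int Z\,dB$. Step processes are dense among the integrands under $P$. So there is $u'=u_0+\int Z'dB\in\cN$, with $Z'$ a step process, such that
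$$P((u'-u)^*>\delta)\le\delta/2.$$
Put $\rho=\rho(-u'/\delta)$ and $L^1=(u')^\rho+2\delta$. By Lemma 3.2, $L^1\in\cN$ and $L^1\ge0$. Also $L^1_0\le3\delta$. On $\{(u'-u)^*\le\delta\}$ we have $-u'/\delta\le1$, hence $\rho=T$ and $L^1\ge u$.

Define $\sigma_2=\sigma$ on $\{\sigma\le T,\ L^1_\sigma<1\}$, and $\sigma_2=\infty$ elsewhere. This is a stopping time with $P(\sigma_2\le T)\le\delta/2$. Repeat the construction with $(\sigma_2,\delta/2)$, and so on. We obtain nonnegative $L^n\in\cN$ with $L^n_0\le3\cdot2^{1-n}\delta$ and
$$P(\sigma\le T,\ L^1_\sigma<1,\dots,L^n_\sigma<1)\le2^{-n}\delta.$$
By (\ref{ville}) and Lemma 3.1, the series $L=\sum_nL^n$ converges in capacity to an element of $\cN$. It has the required properties. $\Box$

\st{Lemma 4.2} Let $\delta>0$, and let $X$ be q.c.\ with $X_0=0$ and $P(X^*\ge\delta)\le\delta$. There is a tilted hitting time $\rho$ such that
$$\rho=T\ \ P\mbox{-a.s.},\qquad c\big((X^\rho)^*>2\delta\big)\le12\delta.$$

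\pf Apply Lemma 4.1 to $\sigma=\inf\{t:|X_t|\ge\delta\}$. Put
$$V_t=\min\Big\{\frac{|X_t|}\delta,\ 4\Big(1-\sup_{s\le t}L_s\Big)\Big\},\qquad\rho=\rho(V).$$
Under $P$ we have $V<1$ before $\sigma$ and $V\le0$ from $\sigma$ on. So $\rho=T$ $P$-a.s. Quasi-surely $V\le2$ on $[0,\rho]$, and therefore $(X^\rho)^*>2\delta$ implies $L^*\ge1/2$. Now use (\ref{ville}). $\Box$

\st{Theorem 4.3} i) Every continuous $(\cF^P_t)$-adapted process agrees $P$-a.s.\ with a q.c.\ process.

ii) Every $P$-local martingale agrees $P$-a.s.\ with an element of $\cN$.

iii) Every bounded $(\cF^P_t)$-predictable process agrees $dt\times P$-a.e.\ with an element of $M^1_G$.

\pf In i) and ii) call the process $X$. Its initial value is constant by completeness. There are $X^n\in\cC$ with $X^n_0=X_0$ and $(X^n-X)^*\to0$ in $P$-probability. In case i), take a delayed piecewise linear interpolation of $X$, and approximate its nodes in probability by continuous functions of the past. In case ii), take $X_0$ plus integrals of step processes, so that also $X^n\in\cN$.

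Passing to a subsequence, assume that
$$P\big((X^{n+1}-X^n)^*\ge2^{-n}\big)\le2^{-n}.$$
Let $\rho_n$ be given by Lemma 4.2 for $X^{n+1}-X^n$ and $\delta=2^{-n}$. The series
$$\tilde X=X^1+\sum_{n\ge1}(X^{n+1}-X^n)^{\rho_n}$$
converges in capacity. By Lemmas 3.1 and 3.2 it is q.c., and in case ii) it belongs to $\cN$. Under $P$ every $\rho_n$ equals $T$, so the series telescopes to $X$.

For iii), let $\eta$ be the process. Choose uniformly bounded step processes $\eta^n\to\eta$ in $L^1(dt\times P)$. We may assume that $I^n=\int_0^\cdot|\eta^{n+1}_s-\eta^n_s|ds\in\cC$ satisfies $P(I^n_T\ge2^{-n})\le2^{-n}$. Let $\rho_n$ be given by Lemma 4.2 for $I^n$ and $\delta=2^{-n}$. Since the $I^n$ are uniformly bounded, $\E(I^n_{\rho_n})=O(2^{-n})$. By Lemma 3.2, the series
$$\eta^1+\sum_{n\ge1}(\eta^{n+1}-\eta^n)1_{[0,\rho_n]}$$
converges in $M^1_G$. Under $P$ its sum is $\eta$. $\Box$

\subsection{Extension of supermartingales}

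We now use the nonlinearity of $G$. It provides a clock that shows the true time under $P$, but can be halted by a change of model.

\st{Lemma 4.4} There are q.c.\ increasing processes $C$ and $\theta$, starting at $0$, such that $-C$ is a $G$-martingale and

i) quasi-surely, $\theta_t\le t$ and $\theta_t-\theta_s\le C_t-C_s$ for all $s\le t$;

ii) $P$-a.s., $\theta_t=t$ for all $t$.

\pf Since $\Gamma$ has more than one element, there is a symmetric matrix $\ell$ with $2G(\ell)+2G(-\ell)=2$. Let $\alpha$ be a predictable version of $d\langle B\rangle/dt$ under $P$. The two numbers $2G(\pm\ell)\mp{\rm tr}(\ell\alpha_t)$ have sum $2$. So there is a predictable $\eta$ with values in $\{\ell,-\ell\}$ such that
$$2G(\eta_t)-{\rm tr}(\eta_t\alpha_t)\ge1.$$
Extend $\eta$ to $M^1_G$ by Theorem 4.3, applied to its scalar sign, and define $C$ by (\ref{peng}). Then $C$ is q.c.\ by Theorem 2.4 and Lemma 3.3. Under $P$ we have $C_t-C_s\ge t-s$. Put
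$$\theta_t=\min_{s\le t}\,(s+C_t-C_s).$$
This process is q.c.\ by Lemma 3.1. Clearly $0\le\theta_t\le t$, and ii) holds.

Let $t<t'$. In the minimum defining $\theta_{t'}$, the terms with $s\le t$ have minimum $\theta_t+C_{t'}-C_t$. The remaining terms exceed $t\ge\theta_t$. Hence $0\le\theta_{t'}-\theta_t\le C_{t'}-C_t$. $\Box$

\medskip
Recall that a process $U$ is of class (D) under $P$ if the variables $U_\tau$ are uniformly integrable.

\st{Theorem 4.5} Let $P$ be complete, and let $Y$ be a continuous $P$-supermartingale of class (D). Let $\Phi:\mathbb R\to[0,\infty)$ be a continuous function such that $\Phi(Y)$ is of class (D), and let $\varepsilon>0$. There is a $G$-martingale $M$ such that
$$M=Y\ \ P\mbox{-a.s.},\qquad\Phi(M_T)\in L^1_G,\qquad\E\Phi(M_T)\le\sup_\tau E_P\Phi(Y_\tau)+\varepsilon.$$
If $Y$ is a martingale, $M$ can be taken symmetric.

\pf {\em Step 1. Two pathwise bounds under $P$.} Let $Y=Y_0+N-A$ be the Doob--Meyer decomposition. Both $N$ and $A$ are continuous, and $H=\Phi(Y)+|N|+A$ is of class (D). By the theorem of de la Vall\'ee Poussin, there is a continuous increasing $\psi_0\ge0$ with $\psi_0(x)/x\to\infty$ and $\sup_\tau E_P\psi_0(H_\tau)<\infty$. Put $\psi(x)=\sqrt{x\psi_0(x)}$. Then $\psi(x)/x\to\infty$, and $\psi(H)$ is of class (D).

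A nonnegative continuous adapted process $U$ of class (D) is dominated by a martingale with initial value $\sup_\tau E_P(U_\tau)$. This is the martingale part of its Snell envelope; see [DM82]. So there are $P$-martingales $L^1$ and $L^2$ with
\begin{equation}\label{hedge}
\Phi(Y)\le L^1,\qquad\psi(H)\le L^2,\qquad L^1_0=\sup_\tau E_P\Phi(Y_\tau).
\end{equation}

{\em Step 2. Extension without integrability.} By Theorem 4.3, extend $N,L^1,L^2$ to $\tilde N,\tilde L^1,\tilde L^2\in\cN$, and extend $A$ to a q.c.\ process $\tilde A$. If $A=0$, take $\tilde A=0$. With $C$ and $\theta$ from Lemma 4.4, put
$$\tilde K_t=\sup_{s\le\theta_t}\tilde A_s,\qquad\tilde Y=Y_0+\tilde N-\tilde K,\qquad\tilde H=\Phi(\tilde Y)+|\tilde N|+\tilde K.$$
Since $0\le\theta_t\le t$, Lemma 3.1 shows that these processes are q.c. The process $\tilde K$ is increasing, starts at $0$, and is constant on every interval on which $C$ is constant. Under $P$, the three processes equal $A$, $Y$ and $H$.

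{\em Step 3. Stopping when the bounds begin to fail.} Put
$$V=\max\Big\{\frac2\varepsilon\big(\Phi(\tilde Y)-\tilde L^1\big),\ \psi(\tilde H)-\tilde L^2\Big\},\qquad\rho=\rho(V).$$
By (\ref{hedge}), $V\le0$ $P$-a.s. In particular the constant $V_0$ is nonpositive, and $\rho=T$ $P$-a.s. By Lemma 3.2, quasi-surely
$$\Phi(\tilde Y^\rho)\le(\tilde L^1)^\rho+\varepsilon,\qquad\psi(\tilde H^\rho)\le(\tilde L^2)^\rho+2.$$
Under every $Q\in\cP$, the right sides are nonnegative local martingales. Therefore, for all $Q$ and all stopping times $\tau$,
\begin{equation}\label{bounds}
E_Q\Phi(\tilde Y_{\tau\wedge\rho})\le L^1_0+\varepsilon,\qquad E_Q\psi(\tilde H_{\tau\wedge\rho})\le L^2_0+2.
\end{equation}

The second bound makes $\tilde H_{\tau\wedge\rho}$ uniformly integrable, uniformly in $Q$ and $\tau$. Thus $\tilde N^\rho$ is a symmetric $G$-martingale by Lemma 3.4 i). By Lemma 3.1, $\tilde K_\rho$ and $\Phi(\tilde Y_\rho)$ belong to $L^1_G$. By Lemma 3.4 ii), $-\tilde K^\rho$ is a $G$-martingale.

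So $M=\tilde Y^\rho=Y_0+\tilde N^\rho-\tilde K^\rho$ is a $G$-martingale, and it equals $Y$ $P$-a.s. The first bound in (\ref{bounds}) is the required estimate. $\Box$

\st{Corollary 4.6} Let $P$ be complete and $p\ge1$. A process $Y$ agrees $P$-a.s.\ with $\E_\cdot(\xi)$ for some $\xi\in L^p_G$ if and only if $Y$ is a continuous $P$-supermartingale and $|Y|^p$ is of class (D). In this case (\ref{iso}) holds.

\pf Necessity and the inequality $\ge$ in (\ref{iso}) follow from Lemma 3.3. For the converse, use Theorem 4.5 with $\Phi(x)=|x|^p$, and Lemma 3.1 iii). $\Box$

\st{Example 4.7} Let $A$ be any continuous adapted increasing process with $A_0=0$ and $E_P(A_T)<\infty$, and take $Y=-A$. The proof gives a decreasing $G$-martingale $-K$ with $K=A$ $P$-a.s. For instance, $A$ may be a local time or the Cantor function. Such a $K$ is not of the form (\ref{peng}).

\st{Remark 4.8} Completeness cannot be dropped. If every bounded $P$-martingale agrees with a $G$-martingale, then by Theorem 5.1 below it is a constant plus an integral against $B$. This forces $P$ to be complete.

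\section{Applications}

\subsection{The representation theorem}

We first extend (\ref{dec}) to all $G$-martingales.

\st{Theorem 5.1} Let $\xi\in L^1_G$ and $M=\E_\cdot(\xi)$. There is a unique decomposition $M=M_0+N-K$, where $N$ is a symmetric $G$-martingale, $K$ is q.c.\ and increasing with $K_0=0$, and $-K$ is a $G$-martingale. In particular $K_T\in L^1_G$. There is a process $Z$ such that $N=\int Z\,dB$ under every $P\in\cP$. For every tilted hitting time $\rho$, the process $M^\rho$ is a $G$-martingale, with decomposition $M_0+N^\rho-K^\rho$.

\pf Uniqueness holds under each $P$. Let $\xi^n\to\xi$ be cylinder variables, and write $M^n=M^n_0+N^n-K^n$ with $N^n=\int Z^ndB$, by Theorem 2.3. Then
$$E_P(K^n_T)=M^n_0-E_P(\xi^n)\le b:=2\sup_n\E|\xi^n|.$$

Let $\Delta$ denote the difference between the terms with indices $n$ and $m$. Fix $\delta>0$, and take $n,m$ so large that $|\Delta M_0|<\delta$. Put $\tau=\inf\{t:|\Delta M_t|\ge\delta\}\wedge T$. It\^o's formula for $(\Delta M)^2$ gives
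$$E_P\langle\Delta N\rangle_\tau\le\delta^2+2\delta E_P(K^n_T+K^m_T)\le\delta^2+4b\delta$$
for all $P$. By (\ref{weak}), $c(\tau<T)\to0$ as $n,m\to\infty$. Since $\delta$ is arbitrary, $\langle\Delta N\rangle_T$ and $(\Delta N)^*$ tend to $0$ in capacity.

Hence $N^n\to N\in\cN$ and $K^n\to K=M_0+N-M$ in capacity. Because $\Gamma$ is uniformly positive definite, a subsequence of $Z^n$ converges q.s.\ in $L^2(dt)$. Its limit $Z$ satisfies $N=\int Z\,dB$ under each $P$.

Next let $\sigma=\inf\{t:K^n_t>\lambda\}\wedge T$. Then $P(\sigma<T)\le b/\lambda$. By (\ref{jensen}), for every $k$,
$$E_P(K^n_T-\lambda)^+=E_P\big[(M^n_\sigma-M^n_T)1_{\{\sigma<T\}}\big]\le\frac{2kb}\lambda+2\E(|\xi^n|-k)^+.$$
So $K^n_T$ is uniformly integrable, uniformly in $n$ and $P$. It follows that $K^n_t\to K_t$ and $N^n_t\to N_t$ in $L^1_G$. The $G$-martingale properties pass to the limit.

For the last assertion, apply Lemma 3.4 i) to $N^\rho$, using (\ref{jensen}) for $N$. Then apply Lemma 3.4 ii) to $K^\rho$, with $C=K$. $\Box$

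\medskip
For $p>1$ we use a classical estimate. If $Y=Y_0+N-A$ is a continuous supermartingale of class (D), then, with constants depending only on $p$,
\begin{equation}\label{classical}
\|Y^*\|_p\asymp|Y_0|+\|Y_T\|_p+\|A_T\|_p\asymp|Y_0|+\|Y_T\|_p+\|\langle N\rangle_T^{1/2}\|_p.
\end{equation}
Indeed, $E[A_T-A_t\,|\,\cF_t]\le E[2Y^*\,|\,\cF_t]$ gives $\|A_T\|_p\le2p\|Y^*\|_p$ by the Garsia--Neveu lemma [DM82]. The reverse bound follows from $|Y_t|\le E[|Y_T|+A_T\,|\,\cF_t]$ and the classical Doob inequality. The second equivalence follows from the B-D-G inequality.

\st{Theorem 5.2} Let $p>1$ and $\xi\in L^p_G$. The following are equivalent:

a) $Z\in H^p_G$;

b) $K_T\in L^p_G$;

c) $(\sup_tM_t^+)^p$ is $\E$-uniformly integrable.

\pf Since $K_T=M_0+N_T-\xi$, a) implies b).

Let $0\le X\in L^p_G$. The classical Doob inequality gives, uniformly in $P$,
$$\Big\|\Big(\sup_tE_P[X\,|\,\cF^P_t]-k\Big)^+\Big\|_{L^p(P)}\le\frac p{p-1}\|(X-k)^+\|_{p,G}\longrightarrow0$$
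as $k\to\infty$. Taking $X=|\xi|+K_T$, we see that b) implies c). Taking $X=\xi^-$, and noting that $M_t^-\le E_P[\xi^-\,|\,\cF^P_t]$, we see that $(\sup_tM_t^-)^p$ is always $\E$-uniformly integrable.

Now assume c), so that $(M^*)^p$ is $\E$-uniformly integrable. For $k>|M_0|$ put $\rho_k=\rho(|M|/k)$. By Theorem 5.1, $M^{\rho_k}$ is a bounded $G$-martingale. By Theorem 2.3 and uniqueness, $Z1_{[0,\rho_k]}\in H^p_G$. Under each $P$, the process $M-M^{\rho_k}$ is a supermartingale, and
$$(M-M^{\rho_k})^*\le2M^*1_{\{M^*>k\}}.$$
By (\ref{classical}), $Z1_{(\rho_k,T]}\to0$ in the norm of $H^p_G$. This proves a). $\Box$

\subsection{Inequalities for $G$-martingales}

By a Brownian supermartingale we mean a continuous supermartingale $Y=Y_0+N-A$ on $[0,T]$, in the augmented filtration of a $d$-dimensional Brownian motion. Here $N$ is a local martingale and $A$ is increasing, both starting at $0$.

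\st{Theorem 5.3} Let $p\ge1$, and let $\Lambda:C[0,T]^2\to[0,\infty]$ be lower semi-continuous. Then
$$\sup\big\{\E\Lambda(M,K):\ \xi\in L^p_G,\ \|\xi\|_{p,G}<1\big\}=\sup\big\{E\Lambda(Y,A):\ \sup_\tau E|Y_\tau|^p<1\big\},$$
where $Y$ runs over Brownian supermartingales. In particular, the left side is the same for all nonlinear $G$ in dimension $d$.

\pf If $\Lambda$ is bounded and continuous, then $\Lambda(M,K)\in L^1_G$ by Lemma 3.1. So
$$\E\Lambda(M,K)=\sup_{P\in\cP_S}E_P\Lambda(M,K).$$
By monotone approximation this holds for the given $\Lambda$. Under $P\in\cP_S$, the process $M$ is a Brownian supermartingale with increasing part $K$, by Remark 2.7. Together with (\ref{jensen}), this proves $\le$.

Conversely, realize $Y$ on $(\Omega,P)$ for some $P\in\cP_S$. Let $\tau_k$ be its exit time from $[-k,k]$, capped at $T$. By Corollary 4.6, $Y^{\tau_k}$ has an extension $M$ with $\|\xi\|_{p,G}<1$. By uniqueness of the decomposition, $K=A^{\tau_k}$ $P$-a.s. So $E\Lambda(Y^{\tau_k},A^{\tau_k})$ is at most the left side. Almost surely $\tau_k=T$ for large $k$, and Fatou's lemma finishes the proof. $\Box$

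\medskip
Let $R$ be the stochastic exponential of $\int_0^t(T-s)^{-1/2}dW^1_s$, with $R_T=0$. It is a continuous nonnegative local martingale on $[0,T]$ with $R_0=1$. By optional stopping,
\begin{equation}\label{R}
P(R^*\ge x)=1/x,\qquad x\ge1.
\end{equation}

\st{Corollary 5.4} Let $p\ge1$ and $0<q<p$. For all $\xi\in L^p_G$,
$$\E[(M^*)^q]\le\frac p{p-q}\,\|\xi\|_{p,G}^q,$$
and the constant is the best possible. There is no finite constant for $q=p$.

\pf Let $\|\xi\|_{p,G}=1$. Applying (\ref{jensen}) at the hitting time of $\lambda$ by $|M|$ gives $c(M^*\ge\lambda)\le\min(1,\lambda^{-p})$. Integration gives the inequality.

For $r<1$, the supermartingale $Y=rR^{1/p}$ satisfies $\sup_\tau E(Y_\tau^p)<1$. By (\ref{R}), $E(Y^*)^q=r^qp/(p-q)$ for $q<p$, and $E(Y^*)^p=\infty$. Apply Theorem 5.3 and let $r\to1$. $\Box$

\st{Theorem 5.5} Let $p\ge1$, let $h:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing, and put
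$$I(h)=\int_1^\infty\frac{d\lambda}{\lambda h(\lambda)}.$$

i) Suppose $I(h)<\infty$. If $\xi\in L^p_G$ and $\E[(\xi^+)^ph(\xi^+)]<\infty$, then $(\sup_tM_t^+)^p$ is $\E$-uniformly integrable. If $p>1$, then $Z\in H^p_G$ and $K_T\in L^p_G$.

ii) Suppose $I(h)=\infty$, and let $P\in\cP_S$. There is $0\le\xi\in L^p_G$ with $\E[\xi^ph(\xi)]<\infty$ and $E_P(M^*)^p=\infty$. If $p>1$, then also
$$E_P(K_T^p)=E_P\Big(\int_0^T|Z_s|^2ds\Big)^{p/2}=\infty.$$

\pf i) We have $M_t\le\lambda+\E_t(\xi-\lambda)^+$. By (\ref{weak}),
$$c\Big(\sup_tM_t\ge2\lambda\Big)\le\frac{\E(\xi-\lambda)^+}\lambda\le\frac{\E[(\xi^+)^ph(\xi^+)]}{\lambda^ph(\lambda)}.$$
The right side is integrable at infinity against $\lambda^{p-1}d\lambda$, which gives the first assertion. The second follows from Theorem 5.2.

ii) Put
$$h_1(\lambda)=h(\lambda)\Big(1+\int_1^{\lambda\vee1}\frac{ds}{sh(s)}\Big),\qquad\Psi(\lambda)=\int_0^{2\lambda}s^{p-1}h_1(s)ds.$$
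Then $h_1$ is nondecreasing, $h_1/h\to\infty$ and $I(h_1)=\infty$. The function $\Psi$ is convex and strictly increasing, and
$$\lambda^ph_1(\lambda)\le\Psi(\lambda)\le(2\lambda)^ph_1(2\lambda).$$
Realize $R$ under $P$ and put $Y=\Psi^{-1}(R)$. Since $\Psi^{-1}$ is concave and increasing, $Y$ is a nonnegative supermartingale. Since $E_P\Psi(Y_\tau)\le1$ and $h_1/h\to\infty$, the process $Y^ph(Y)$ is of class (D). By (\ref{R}), $P(Y^*\ge\lambda)=1/\Psi(\lambda)$ for large $\lambda$. Thus $E_P(Y^*)^p=\infty$.

Let $M'$ be the extension of $Y$ given by Theorem 4.5 with $\Phi(x)=|x|^ph(|x|)$. Put $\xi=|M'_T|$. Then $\xi\in L^p_G$ and $\E[\xi^ph(\xi)]<\infty$. Moreover $M\ge M'=Y$ $P$-a.s., so $E_P(M^*)^p=\infty$. The last assertion follows from (\ref{classical}). $\Box$

\medskip
For example, $h(\lambda)=\log^a(e+\lambda)$ suffices exactly when $a>1$. The case $p=a=1$ shows that the $L\log L$ inequality fails.

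\subsection{Terminal values of the form $\varphi(B_T)$}

The examples above depend on the whole path. We now show that Doob's inequality also fails for solutions of the $G$-heat equation.

\st{Theorem 5.6} Let $p\ge1$. The ratio $\E[(M^*)^p]/\E(\xi^p)$ is unbounded over the terminal values $\xi=\varphi(B_T)$ with $0\le\varphi\in C_b(\mathbb R^d)$. There is a Borel function $\varphi\ge0$ such that $\xi=\varphi(B_T)\in L^p_G$ and $\E[(M^*)^p]=\infty$. If $p>1$, then for this $\xi$ also
$$\E(K_T^p)=\E\Big(\int_0^T|Z_s|^2ds\Big)^{p/2}=\infty.$$

\pf {\em Step 1. An expectation on the circle.} Choose $e\in\mathbb R^d$ such that the minimum $\underline\sigma^2$ and the maximum $\overline\sigma^2$ of $e\cdot\gamma e$ over $\Gamma$ are different. Put $\beta=e\cdot B$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. For $f\in C(\mathbb T)$, the function $u(t,x)=S_tf(x)=\E f(x+\sqrt{t/T}\beta_T)$ solves
$$\partial_tu=\tfrac12\big(\overline\sigma^2(u_{xx})^+-\underline\sigma^2(u_{xx})^-\big).$$
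By the interior estimates for uniformly parabolic equations [W92] and scaling, $u$ is classical for $t>0$, and $|u_x|\le\kappa\|f\|_\infty t^{-1/2}$ for a constant $\kappa$. The maximum of $S_tf$ decreases in $t$ and its minimum increases. So there is a constant $\m(f)$ with
\begin{equation}\label{mix}
\|S_tf-\m(f)\|_\infty\le2\pi\kappa\|f\|_\infty t^{-1/2}.
\end{equation}

The functional $\m$ is a sublinear expectation on $C(\mathbb T)$, and $\m(S_1f)=\m(f)$. Using a constant volatility, we see that $\m$ dominates the normalized Lebesgue measure $\nu$. We need three inequalities:
\begin{equation}\label{three}
\m(\cos)>0,\qquad a:=\m(\cos^+)>0,\qquad b:=-\m(-\cos^-)>0.
\end{equation}
The first holds because $S_1\cos\ge\max\{e^{-\underline\sigma^2/2}\cos,\ e^{-\overline\sigma^2/2}\cos\}$, and the right side has positive $\nu$-mean. The second follows from the first. The third holds because $S_1(-\cos^-)<0$ everywhere, by the strong maximum principle.

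For $F\in C(\mathbb T^n)$, define $F_n=F$, and obtain $F_{j-1}$ from $F_j$ by applying $\m$ in the $j$-th variable. Write $\m(F)=F_0$ and $F^*=\max_{0\le j\le n}F_j$.

For each $\delta>0$ there are $l$ and a continuous $g:\mathbb T^l\to[0,1]$ with
\begin{equation}\label{choice}
\m(g)\ge1-\delta,\qquad\m(1-g)\ge1-\delta.
\end{equation}
Indeed, by the Hahn--Banach theorem there is a probability $\mu\le\m$ with $\mu(\cos)=\m(\cos)>0=\nu(\cos)$. Both $\mu^{\otimes l}$ and $\nu^{\otimes l}$ are dominated by the iterated $\m$. By the law of large numbers, for large $l$ we may take for $g$ a continuous function of $l^{-1}\sum_i\cos x_i$.

{\em Step 2. A discrete counterexample.} Suppose that $F\ge0$ and $\m(F^p)\le1$, and put $D=\m((F^*)^p)$. On $\mathbb T^l\times\mathbb T\times\mathbb T^n$ define $\tilde F\ge0$ by
$$\tilde F(x,y,z)^p=g(x)+(1-g(x))\,\frac{\cos^+y}a\,F(z)^p.$$
Applying $\m$ in $z$ and then in $y$ gives $\m(\tilde F^p)\le1$. Since $\tilde F\ge g$, we have $\tilde F_0\ge1-\delta$. By positive homogeneity,
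$$\tilde F_{l+1+j}^{\,p}\ge(1-g(x))\,\frac{\cos^+y}a\,F_j^p,\qquad0\le j\le n.$$
The functions $\cos^+$ and $\cos^-$ are never both positive. Therefore
$$(\tilde F^*)^p\ge(1-g(x))\Big((1-\delta)^p\cos^-y+\frac{\cos^+y}a\,(F^*)^p\Big).$$
Apply $\m$ in $z$, $y$ and $x$ in turn. Sublinearity, (\ref{three}) and (\ref{choice}) give
$$\m((\tilde F^*)^p)\ge(1-\delta)\big((1-\delta)^pb+D\big).$$
For small $\delta$ this is at least $D+b/2$. Starting from $F=1$ and iterating, we obtain functions $F\ge0$ with $\m(F^p)\le1$ and $\m((F^*)^p)$ arbitrarily large.

{\em Step 3. Separation of frequencies.} Fix such an $F\in C(\mathbb T^n)$. For a large parameter $r$, put
$$r_j=r^{2j-1},\qquad t_j=T(1-r^{-4j}),\qquad U_j=r_j\beta_{t_j},\qquad f_r(x)=F(r_1x,\dots,r_nx).$$
Then
$$r_j^2(T-t_j)=Tr^{-2}\to0,\qquad s:=r_j^2(t_j-t_{j-1})=T(r^2-r^{-2})\to\infty.$$
By the first relation, $\|f_r(\beta_T)-F(U_1,\dots,U_n)\|_{p,G}\to0$. By independence of increments and scaling, for $\phi\in C(\mathbb T^j)$,
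$$\E_{t_{j-1}}\phi(U_1,\dots,U_j)=\big[S_s\phi(U_1,\dots,U_{j-1},\cdot)\big](r_j\beta_{t_{j-1}}).$$
By (\ref{mix}), the right side differs from $\phi_{j-1}(U_1,\dots,U_{j-1})$ by $O(s^{-1/2})$, uniformly.

Backward induction now gives $\E\phi(U_1,\dots,U_n)\to\m(\phi)$ for all $\phi\in C(\mathbb T^n)$. It also shows that $M^r=\E_\cdot(f_r(\beta_T))$ satisfies
$$\|M^r_{t_j}-F_j(U_1,\dots,U_j)\|_{p,G}\to0,\qquad0\le j\le n.$$
Consequently,
$$\E[f_r(\beta_T)^p]\to\m(F^p)\le1,\qquad\liminf_{r\to\infty}\E[((M^r)^*)^p]\ge\m((F^*)^p).$$
This proves the first assertion.

Finally, choose $0\le\varphi_i\in C_b(\mathbb R^d)$ with $\|\varphi_i(B_T)\|_{p,G}\le1$, whose $G$-martingales $M^i$ satisfy $\|(M^i)^*\|_{p,G}\ge4^i$. The series $\xi=\sum_i2^{-i}\varphi_i(B_T)$ converges q.s.\ and in $L^p_G$ to a Borel function of $B_T$. Since $M\ge2^{-i}M^i\ge0$ for every $i$, we have $\|M^*\|_{p,G}=\infty$. The last assertion follows from (\ref{classical}), whose constants do not depend on $P$. $\Box$

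\end{document}
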